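\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\ssing}{\mathrm{ssing}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CY}{\mathcal{Y}}

\title{Hall's identity and the $v$-adic values of $G$-functions}
\author{Claude}
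\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Papas constructed relations among the values of $G$-functions at the $E^2$- and $E\times\mathrm{CM}$-points of a one-parameter family of abelian surfaces, and deduced a height bound for these points. We give a short proof of both results.

Two relations suffice. The first expresses the rationality of a trace. The second is Hall's identity for $2\times2$ matrices, and it holds at all non-supersingular finite places at once. One limit in $\SP_4$ shows that both are non-trivial. The proof does not distinguish between the types of points, uses no computer algebra, and covers quaternionic points as well.
\end{abstract}

\maketitle

\section{Introduction}

According to the Zilber--Pink conjecture, a Hodge-generic curve in $\mathcal A_2$ has finite intersection with the union of all special curves. The generic abelian surface on a special curve is of one of three types. It is isogenous to the square of a non-CM elliptic curve ($E^2$), or isogenous to a product of two elliptic curves exactly one of which is CM ($E\times\mathrm{CM}$), or it has quaternionic multiplication (QM).

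Daw and Orr \cite{DO21,DO22} reduced this finiteness to lower bounds for Galois orbits, which follow from suitable upper bounds for heights. They obtained such bounds, for curves through a cusp, from the $G$-functions method of Bombieri \cite{Bom} and Andr\'e \cite{And89}. Papas \cite{Pap} placed the center of the $G$-functions at an interior point instead. We give a new proof of his main results, \cite[Theorems~1.2 and~1.3]{Pap}, which relies on no statement of that paper.

\subsection{Relations in $\mathcal A_2$}

Let $S$ be a smooth irreducible curve over a number field $K$, let $f:\CX\to S$ be a principally polarized abelian scheme of relative dimension $2$, and let $s_0\in S(K)$. Write $\CX_0:=\CX_{s_0}$. A local parameter $t$ and a symplectic basis of $H^1_{dR}(\CX/S)$ near $s_0$ determine a matrix of $G$-functions $Y\in\SP_4(K[[t]])$, which describes parallel transport to $s_0$. A point $s$ is \emph{close to $s_0$} at a place $v$ if it lies in a $v$-adic disc around $s_0$ over which, when $v$ is finite, the family has constant good reduction; see Definition~\ref{def:close}.

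We call $s\in S(\Qb)$ \emph{exceptional} if the geometric endomorphism algebra $\End^0(\CX_s)$, with its Rosati involution, contains a nonzero antisymmetric element and a symmetric element outside $\Q$. Points of all three types are exceptional. Indeed, by positivity of the involution, $\End^0(\CX_s)\otimes\mathbb R$ is $\mathbb R\times\CC$ with complex conjugation at an $E\times\mathrm{CM}$-point, and is $M_2(\mathbb R)$ with transposition at an $E^2$- or QM-point.

\begin{theorem}\label{thm:relations}
Let $s_0$ and $s\in S(\Qb)$ be exceptional. There are an extension $L_s/K(s)$ of degree at most $3^{32}$ and a homogeneous polynomial $R_s\in L_s[X]\smallsetminus I(\SP_4)$ of degree $4$ with the following properties. Let $v$ be a place of $L_s$ at which $s$ is close to $s_0$, with coordinate $\tau\in\CC_v$.
\begin{enumerate}
\item There is a homogeneous polynomial $R_{s,v}\in L_s[X]\smallsetminus I(\SP_4)$ of degree $2$ such that $R_{s,v}(Y(\tau))=0$.
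\item If $v$ is finite and the reduction of $\CX_0$ at $v$ is not supersingular, then $R_s(Y(\tau))=0$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.2]{Pap}. The proof given there has ten cases, according to the place and to the types of $s_0$ and $s$. In eight of them, non-triviality is checked by a Gr\"obner basis computation. For two QM-points, Papas found relations of degree at most $8$ by a further construction \cite{PapQM}.

Our relations are as follows. Let $a$ and $c$ be the de Rham matrices of an antisymmetric and a symmetric endomorphism of $\CX_0$, and let $b$ be that of an antisymmetric endomorphism of $\CX_s$. Then
$$
\tr\bigl(a\,YbY^{-1}\bigr)\in\Q
\qquad\text{and}\qquad
\bigl[\,[a,YbY^{-1}]^2,\,c\,\bigr]=0
$$
at the places in (1) and (2), respectively. The second relation holds because, at a non-supersingular place, all three operators preserve the slope spaces of Frobenius. These have dimension at most $2$, and $2\times2$ matrices satisfy the identity $[[A,B]^2,C]=0$ of Wagner and Hall \cite{Wag,Hall}.

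Relations at an interior center go back to Beukers \cite{Beu} and Andr\'e \cite{And95}. The use of ordinary reduction to make a relation independent of the place is due to Daw--Orr--Papas \cite{DOP} and Papas \cite{Pap}. For elliptic curves, that relation is read in \cite{PapY} as the vanishing of a commutator. Rationality of traces is used in all three of these papers, and in \cite{OAIsq} for products of symmetric endomorphisms of abelian surfaces. What we add is the use of Hall's identity and a uniform proof of non-triviality, Lemma~\ref{lem:nonzero}.

\subsection{Height bounds and unlikely intersections}

Fix a separated model $\mathfrak S$ of $S$ of finite type over $\CO_K$. For $s\in S(\Qb)$, let $\Sigma_{\ssing}(s)$ be the set of finite places $w$ of $K$ such that $\CX_0$ has good supersingular reduction at $w$, and $s$ and $s_0$ reduce to the same point of $\mathfrak S$ at some place of $K(s)$ above $w$.

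\begin{theorem}\label{thm:height}
Suppose that the image of $S$ in $\mathcal A_2$ is a Hodge-generic curve, that $s_0$ is exceptional, and that $\CX_0$ has potentially good reduction at every finite place. For every Weil height $h$ on $S$ there are $c_1,c_2>0$ such that all exceptional $s\in S(\Qb)$ satisfy
$$
h(s)\leq c_1\Bigl([K(s):\Q]\bigl(1+|\Sigma_{\ssing}(s)|\bigr)\Bigr)^{c_2}.
$$
\end{theorem}

This contains \cite[Theorem~1.3]{Pap}; Remark~\ref{rem:compare} compares the two ways of counting supersingular places. As in \cite{Pap}, the Diophantine input is the Andr\'e--Bombieri Hasse principle. In place of the Galois cover and the semi-abelian models used there, we extract a root of a function that vanishes only at $s_0$. In place of Ayoub's period theorem, we use analytic continuation.

Three recent preprints of OpenAI \cite{OAIcm,OAIqm,OAIsq} establish the Zilber--Pink conjecture for curves in $\mathcal A_2$ over $\Qb$, which is stronger than Theorem~\ref{thm:height}. They need considerably more machinery. For instance, \cite{OAIsq} removes the supersingular term for $E^2$-points by means of a new interpolation theorem, endomorphism estimates and auxiliary level structures. We neither use nor reprove those results. Nor do we treat centers without potentially good reduction, for which the results of \cite{Pap} are conditional.

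\subsection{Notation}

For a place $v$ of a number field we fix a corresponding embedding into $\CC_v$, which is $\CC$ or $\CC_p$, and omit it from the notation. The absolute value $|\cdot|_v$ extends the usual one on $\Q$. The least $v$-adic radius of convergence in a finite family $\CY$ of power series is $R_v(\CY)$.

We write $X=(X_{i,j})$ for a $4\times4$ matrix of variables and $I(\SP_4)$ for the ideal of polynomials vanishing on $\SP_4$. This ideal is prime, since $\SP_4$ is a connected algebraic group. The standard symplectic form is $\langle\cdot,\cdot\rangle$, and $M^\dagger$ is the adjoint of $M$. Thus $M\mapsto M^\dagger$ is linear, and $g^\dagger=g^{-1}$ for $g\in\SP_4$.

\section{$G$-functions centered at a smooth point}

\subsection{The matrix of $G$-functions}

Replace $S$ by an affine neighborhood of $s_0$ on which $\CH:=H^1_{dR}(\CX/S)$ has a symplectic basis, and fix such a basis. An element $\beta\in\End^0(\CX_s)$ then acts on the fiber $\CH_s$ by a matrix $[\beta]$, and the Rosati involution becomes $\dagger$.

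Let $t$ be a uniformizer of the completed local ring at $s_0$ which is algebraic over $K(S)$. For example, $t$ may be a rational function with a simple zero at $s_0$. Taylor expansion gives a map $\CO(S)\to K[[t]]$. There is a unique isomorphism
$$
\CH\otimes_{\CO(S)}K[[t]]\longrightarrow \CH_{s_0}\otimes_K K[[t]]
$$
which takes the Gauss--Manin connection to the trivial one and is the identity at $t=0$. Let $Y=Y(t)$ be its matrix. The polarization pairing is horizontal, so $Y\in\SP_4(K[[t]])$. The entries of $Y$ are $G$-functions by \cite[Introduction, Theorem~B]{And89}, applied to the pullback of $\CX$ to the curve with function field $K(S)(t)$.

\begin{definition}\label{def:close}
Let $v$ be a place of $K$. A disc $\Delta=\{\tau\in\CC_v:|\tau|_v<r\}$ is \emph{good} if the following conditions hold.
\begin{enumerate}
\item The Taylor series of all elements of $\CO(S)$ converge on $\Delta$, and so define a map $\phi:\Delta\to S(\CC_v)$ with $\phi(0)=s_0$.
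\item If $v$ lies above a prime $p$, then for each nonzero $\rho\in\Delta\cap\overline{K_v}$ there is a finite extension $F/K_v(\rho)$, with integers $\CO$, uniformizer $\pi$ and residue field $k$, with this property. For $\Lambda:=\CO\langle t/\rho\rangle$, the pullback of $\CX$ to $\Lambda[1/p]$ extends to an abelian scheme $\mathfrak X$ over $\Lambda$, and $\mathfrak X\otimes\Lambda/\pi\simeq\widetilde\CX_0\otimes_k\Lambda/\pi$ for an abelian surface $\widetilde\CX_0$ over $k$.
\end{enumerate}
A point $s\in S(\Qb)$ is \emph{close to $s_0$} at a place above $v$, with \emph{coordinate} $\tau\in\overline{K_v}$, if $\tau$ lies in a good disc and $s=\phi(\tau)$ in $S(\CC_v)$.
\end{definition}

In \cite{Pap}, $t$ is a rational function, so that $\tau=t(s)$, and the matrix of $G$-functions is the transpose of $Y$. The discs used there at finite places are good, since the family extends to an abelian scheme over the corresponding formal disc.

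\subsection{$G$-functions and periods}

Closeness enters the proof of Theorem~\ref{thm:relations} only through the next proposition. It rests on the comparison isomorphisms used in \cite{And95,DOP,Pap}. We include the rigidity argument behind them, which goes back to Berthelot and Ogus \cite{BO83} and allows any ramification.

\begin{prop}\label{prop:periods}
The matrix $Y$ converges on every good disc. If $s$ is close to $s_0$ at $v$, with coordinate $\tau$, then there is a $\Q$-subalgebra $B_v\subset M_4(\CC_v)$ such that:
\begin{enumerate}
\item $B_v$ contains $[\alpha]$ and $Y(\tau)[\beta]Y(\tau)^{-1}$ for all $\alpha\in\End^0(\CX_0)$ and $\beta\in\End^0(\CX_s)$;
\item every element of $B_v$ has rational trace;
\item if $v$ is finite and $\widetilde\CX_0$ is not supersingular, then $\CC_v^4$ is a direct sum of $B_v$-stable subspaces of dimension at most $2$.
\end{enumerate}
\end{prop}

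\begin{proof}
Suppose first that $v$ is archimedean. The local system $\phi^*R^1f_*\Q$ on the disc is constant, with fiber $V$ say. The de Rham--Betti comparison is a horizontal isomorphism $P:\phi^*\CH\to V\otimes\CO_\Delta$. By uniqueness $Y=P(0)^{-1}P$, so $Y$ converges on $\Delta$. Endomorphisms of the fibers act on rational cohomology, so we may take $B_v:=P(0)^{-1}\End_\Q(V)P(0)$.

Now let $v\mid p$, and take $\rho$ and $F$ as in Definition~\ref{def:close}. Put $W:=W(k)\subset\CO$ and $V:=H^1_{\crys}(\widetilde\CX_0/W)$. The ring $\Lambda/p$ is a $k$-algebra in which $\pi$ is nilpotent. For abelian schemes over a ring killed by $p$, reduction modulo a nilpotent ideal is bijective on $\operatorname{Hom}\otimes\,\mathbb Z[1/p]$, by Drinfeld's rigidity lemma \cite[Lemma~1.1.3]{Katz}. Hence the given isomorphism modulo $\pi$ lifts to a quasi-isogeny
$$
\psi:\widetilde\CX_0\otimes_k\Lambda/p\longrightarrow\mathfrak X\otimes\Lambda/p.
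$$

The ideal $p\Lambda$ has divided powers. Thus $H^1_{\crys}(-/\Lambda)$ is an additive functor from abelian schemes over $\Lambda/p$ to $\Lambda$-modules with connection, and it commutes with base change. It takes $\mathfrak X\otimes\Lambda/p$ to $H^1_{dR}(\mathfrak X/\Lambda)$ with the Gauss--Manin connection, and the constant family to $V\otimes_W\Lambda$ with the trivial connection; see \cite[\S7]{BO78} and \cite[\S2.5]{BBM}. So $\psi$ induces a horizontal isomorphism
$$
P:\CH\otimes_{\CO(S)}\Lambda[1/p]\longrightarrow V\otimes_W\Lambda[1/p].
$$
Again $Y=P(0)^{-1}P$. As $\rho$ is arbitrary, $Y$ converges on $\Delta$.

Given $s=\phi(\tau)$, choose $|\rho|_v\geq|\tau|_v$, and enlarge $F$ so that $\tau$ and the endomorphisms of $\CX_0$ and $\CX_s$ are defined over it. An endomorphism $\beta$ of $\CX_s$ extends to the abelian scheme $\mathfrak X_\tau$ over $\CO$, and reduces to an endomorphism $\widetilde\beta$ of $\widetilde\CX_0$. The equality $\beta\psi_\tau=\psi_\tau\widetilde\beta$ holds modulo $\pi$, hence over $\CO/p$ by rigidity. Therefore $P(\tau)[\beta]=\widetilde\beta^*P(\tau)$, that is,
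$$
Y(\tau)[\beta]Y(\tau)^{-1}=P(0)^{-1}\widetilde\beta^*P(0).
$$
The same argument applies at $\tau=0$. This proves (1) for
$$
B_v:=\bigl\{P(0)^{-1}\gamma^*P(0):\gamma\in\End_k(\widetilde\CX_0)\otimes\Q\bigr\}.
$$

An endomorphism of $\widetilde\CX_0$ has integer trace on $V$ \cite[Ch.~V, \S2]{Dem}, which gives (2). It also commutes with Frobenius, so it preserves the slope decomposition of $V[1/p]$. The slopes of a non-supersingular abelian surface are $(0,0,1,1)$ or $(0,\frac12,\frac12,1)$, which gives (3).
\end{proof}

\subsection{$v$-adic proximity}

\begin{lemma}\label{lem:discs}
Suppose that $\CX_0$ has potentially good reduction at every finite place. There is an integer $N\geq2$ such that, for every place $v$ of $K$, the disc $\Delta_v$ of radius
$$
r_v:=\min\{|N|_v,|N|_v^{-1}\}
$$
is good and $\phi$ is injective on it. Moreover, for finite $v\nmid N$, the surface $\CX_0$ has good reduction and all points of $\phi(\Delta_v)$ reduce to the same point of $\mathfrak S$.
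\end{lemma}

\begin{proof}
Choose $z\in\CO(S)$ with $z=t+O(t^2)$. For suitable $N$, the curve $S$ has an affine model $\spec A$ of finite type over $\CO_K[1/N]$, with $z\in A$, which maps to $\mathfrak S$ and over which $\CX$ extends to an abelian scheme. The Taylor series of the generators of $A$ are algebraic over $K(t)$. By Eisenstein's theorem they converge near $0$ at every place and, after $N$ is replaced by a multiple, lie in $\CO_K[1/N][[t]]$.

Let $v\nmid N$ be finite, so that $r_v=1$. For $0<|\rho|_v<1$, Taylor expansion maps $A$ to $\Lambda$, and modulo $\pi$ this map is evaluation at $s_0$. Also, the series $z\in t+t^2\CO_{K_v}[[t]]$ is injective on the open unit disc. This proves all the assertions for such $v$.

Finitely many places remain. Replacing $N$ by a high power makes $r_v$ as small as we wish at each of them. Since $z$ is injective near $0$, it is enough to show that small discs are good. This is clear if $v$ is archimedean.

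If $v\mid p$, take $n\geq3$ prime to $p$, and a finite extension $F/K_v$ over which $\CX_0$ has good reduction and a level-$n$ structure. Level structures form a finite \'etale cover of $S$, so this one extends over a small disc. We obtain a map from the disc to the fine moduli scheme $\mathcal A_{2,n}$ which sends $0$ to an $\CO$-point. Choose an affine open subscheme of $\mathcal A_{2,n}\otimes\CO$ containing this $\CO$-point, with coordinates $y_i$. On a smaller disc we have $|y_i-y_i(0)|_v<1$ for all $i$. For nonzero $\rho$ in that disc, and $F$ enlarged to contain $\rho$, this says that $y_i\in y_i(0)+\pi\Lambda$. So the map extends to $\spec\Lambda\to\mathcal A_{2,n}$ and is constant modulo $\pi$. The pullback of the universal family is the required $\mathfrak X$.
\end{proof}

\section{Relations in $\mathcal A_2$}

\subsection{Non-triviality}

We use a standard device of Lie theory: after rescaling, a nonzero conjugacy class in $\mathfrak{sp}_4$ degenerates to the operators of rank one.

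\begin{lemma}\label{lem:nonzero}
Let $a,b,c\in M_4(\CC)$ satisfy $a^\dagger=-a\neq0$, $b^\dagger=-b\neq0$ and $c^\dagger=c$, with $c$ not scalar. Then, as functions of $g\in\SP_4(\CC)$,
\begin{enumerate}
\item $\tr(a\,gbg^{-1})$ is not constant;
\item $\bigl[[a,gbg^{-1}]^2,c\bigr]$ is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The bilinear forms $\langle u,aw\rangle$ and $\langle u,bw\rangle$ are symmetric and nonzero, while $\langle u,cw\rangle$ is alternating. In particular the quadratic form $q(u):=\langle u,au\rangle$ is nonzero.

Let $u$ be any vector with $q(u)\neq0$, and choose $u'$ with $\langle u,u'\rangle=1$. The statement is unchanged if $b$ is conjugated by an element of $\SP_4(\CC)$, and this group is transitive on nonzero vectors. So we may assume that $\kappa:=\langle bu',u'\rangle\neq0$.

Let $g_\lambda\in\SP_4(\CC)$ multiply $u$ by $\lambda$, multiply $u'$ by $\lambda^{-1}$, and fix $\{u,u'\}^\perp$ pointwise. In a basis adapted to this decomposition, the coefficient of $u$ in $bu'$ is $\kappa$. Conjugation by $g_\lambda$ multiplies this entry of $b$ by $\lambda^2$, and every other entry by a lower power of $\lambda$. Hence
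$$
\lim_{\lambda\to\infty}\lambda^{-2}g_\lambda bg_\lambda^{-1}=\kappa\,n,
\qquad\text{where } n(w):=\langle u,w\rangle u.
$$
Since $\tr(an)=q(u)\neq0$, the function in (1) is unbounded.

Suppose that the function in (2) vanishes. It is homogeneous in $gbg^{-1}$, so in the limit $c$ commutes with $m^2$, where $m:=[a,n]$. We have
$$
m(w)=\langle u,w\rangle au+\langle au,w\rangle u,\qquad
m(u)=-q(u)u,\qquad m(au)=q(u)au.
$$
Thus the image of $m^2$ is the plane spanned by $u$ and $au$, and $c$ preserves this plane. Write $cu=\xi u+\eta\,au$. Then $0=\langle u,cu\rangle=\eta\,q(u)$, so $u$ is an eigenvector of $c$. The vectors with $q(u)\neq0$ are dense, so $c$ is scalar, a contradiction.
\end{proof}

\subsection{The two relations}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
Let $L_s$ be generated over $K(s)$ by the $3$-torsion points of $\CX_0$ and $\CX_s$. Its degree is at most $|\GL_4(\mathbb F_3)|^2<3^{32}$, and all endomorphisms of the two surfaces are defined over it \cite[Theorem~2.4]{Sil}. Since both points are exceptional, there are matrices $a,b,c\in M_4(L_s)$ as in Lemma~\ref{lem:nonzero}, with $a$ and $c$ coming from $\End^0(\CX_0)$ and $b$ from $\End^0(\CX_s)$. By Lemma~\ref{lem:nonzero}(2), some entry of the matrix
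$$
\bigl[\,[a,XbX^\dagger]^2,\,c\,\bigr]
$$
does not vanish on $\SP_4$. Let $R_s\in L_s[X]$ be such an entry. It is homogeneous of degree $4$, and no place was involved in its choice.

Let $v$ and $\tau$ be as in the statement. By Proposition~\ref{prop:periods}(1), the matrices $a$, $c$ and $b_v:=Y(\tau)bY(\tau)^\dagger$ lie in $B_v$. Hence $m_v:=\tr(ab_v)$ is rational, by Proposition~\ref{prop:periods}(2). The quadratic form
$$
R_{s,v}:=\tr(aXbX^\dagger)-\tfrac14\,m_v\tr(XX^\dagger)\in L_s[X]
$$
restricts to $\tr(agbg^{-1})-m_v$ on $\SP_4$. It therefore vanishes at $Y(\tau)$, and it lies outside $I(\SP_4)$ by Lemma~\ref{lem:nonzero}(1). This proves (1).

In case (2), consider any of the summands in Proposition~\ref{prop:periods}(3). On it, $[a,b_v]$ is a commutator of matrices of size at most $2$. It has trace zero, so its square is scalar by Cayley--Hamilton and commutes with $c$. Hence $[[a,b_v]^2,c]=0$, and in particular $R_s(Y(\tau))=0$.
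\end{proof}

\section{Height bounds}

In this section we assume the hypotheses of Theorem~\ref{thm:height}. Finitely many points $s$ can always be absorbed into $c_1$, so we are free to shrink $S$ around $s_0$.

\subsection{The Hasse principle}

We use the following form of the theorem of Andr\'e and Bombieri. It is \cite[Introduction, Theorem~E]{And89}; see \cite[\S2.C]{DO25} for this formulation.

\begin{theorem}\label{thm:hasse}
For every finite family $\CY=(y_1,\ldots,y_n)$ of $G$-functions there are $c_3,c_4>0$ with the following property. Let $L$ be a number field containing their coefficients, let $\tau\in L^\times$, and let $Q\in L[Z_1,\ldots,Z_n]$ be homogeneous of degree $\delta\geq1$. Suppose that $Q$ is
\begin{enumerate}
\item \emph{global:} $Q(\CY(\tau))=0$ in $\CC_v$ for each place $v$ of $L$ with $|\tau|_v<\min\{1,R_v(\CY)\}$;
\item \emph{non-trivial:} $Q$ is not the specialization at $t=\tau$ of any $\widetilde Q\in\Qb[t][Z_1,\ldots,Z_n]$, homogeneous in the $Z_i$, with $\widetilde Q(t,\CY(t))=0$.
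\end{enumerate}
Then the absolute logarithmic height of $\tau$ satisfies $h(\tau)\leq c_3\delta^{c_4}$.
\end{theorem}

\subsection{The associated family and its trivial relations}

By Riemann--Roch there is a nonconstant $x\in K(S)$ whose only zero on the smooth completion of $S$ is $s_0$. Let $e$ be the order of this zero, which is also the degree of $x$. After multiplying $x$ by a constant, we can write $x=t^e$ for a uniformizer $t$ of the completed local ring at $s_0$. We use this parameter from now on, and shrink $S$ so that $x\in\CO(S)$.

Take $N$ as in Lemma~\ref{lem:discs}. Let $\CY$ be the family of $G$-functions consisting of
$$
\text{the entries of }Y(\zeta t)\text{ for all }\zeta\in\mu_e,\qquad \frac1{1-Nt},\qquad \frac1{N-t}.
$$
The last two series have radii $|N|_v^{-1}$ and $|N|_v$. Hence $R_v(\CY)=r_v\leq1$ for all $v$, by Proposition~\ref{prop:periods}. Adjoining rational functions to shrink the radii is a device of Andr\'e \cite[Ch.~X, \S3.1]{And89}. The twists by $\mu_e$ take the role of the several centers of Daw and Orr \cite{DO25}.

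Let $X_\zeta$ be the matrix of variables corresponding to $Y(\zeta t)$. The matrices $Y(\zeta t)$ may be algebraically dependent, but we do not need to determine their relations.

\begin{lemma}\label{lem:trivial}
There is a finite set $T\subset\Qb$ such that, for every $\tau\in\Qb\smallsetminus T$ and every homogeneous $R\in\Qb[X]\smallsetminus I(\SP_4)$, the polynomial $\prod_{\zeta\in\mu_e}R(X_\zeta)$ is non-trivial at $\tau$.
\end{lemma}

\begin{proof}
Fix $\Qb\subset\CC$. The germs $t\mapsto\phi(\zeta t)$ are algebraic. So there is a smooth connected complex algebraic curve $C$, with a point $o$ and a regular function $t$ vanishing simply at $o$, on which they all extend to nonconstant morphisms $\phi_\zeta:C\to S$. Remove from $C$ the points where $t=N^{\pm1}$. Let $T$ be the finite set of algebraic numbers outside $t(C)$.

Let $\sigma_\zeta:\pi_1(C,o)\to\SP_4(\CC)$ be the monodromy of $\phi_\zeta^*\CH$. The family $\phi_\zeta^*\CX$ is Hodge generic, so the identity component of its algebraic monodromy group is normal in $\SP_4$ \cite[Theorem~1]{And92}. This component is not trivial, because the family is not isotrivial. Hence $\sigma_\zeta$ has Zariski dense image. Let $G\subset\SP_4^{\,e}$ be the identity component of the Zariski closure of the image of $(\sigma_\zeta)_\zeta$. Then $G$ surjects onto every factor.

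Now let $\tau=t(o')$ with $o'\in C$, and fix a path from $o$ to $o'$. Every member of $\CY$ continues analytically along all paths in $C$. Continuing $Y(\zeta t)$ along a loop $\gamma$ and then along the fixed path gives the value $\sigma_\zeta(\gamma)M_\zeta$ at $o'$, where $M_\zeta\in\SP_4(\CC)$ does not depend on $\gamma$. A functional relation persists under continuation. So if one specializes at $\tau$ to $\prod_\zeta R(X_\zeta)$, then
$$
\prod_{\zeta}R\bigl(\sigma_\zeta(\gamma)M_\zeta\bigr)=0\qquad\text{for all }\gamma\in\pi_1(C,o).
$$
Thus $\prod_\zeta R(g_\zeta M_\zeta)$ vanishes for all $(g_\zeta)\in G$. As $G$ is irreducible, one of the factors vanishes on $G$. Then $R$ vanishes on $\SP_4$, contrary to assumption.
\end{proof}

\subsection{Proof of the height bound}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Implied constants are independent of $s$. Let $s$ be exceptional and choose $\tau\in\Qb$ with $\tau^e=x(s)$. Discarding finitely many $s$, we may assume that $\tau\notin T\cup\{0\}$. Since $x$ is nonconstant,
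$$
h(s)\ll 1+h(x(s))=1+e\,h(\tau),
$$
so it suffices to bound $h(\tau)$. Put $L:=L_s(\tau,\mu_e)$, so that $[L:\Q]\ll[K(s):\Q]$. Let $\Sigma$ be the set of places $v$ of $L$ with $|\tau|_v<r_v$. If $\Sigma$ is empty, then $h(\tau)=h(\tau^{-1})\leq2\log N$ and we are done.

Let $v\in\Sigma$. By Lemma~\ref{lem:discs}, the $e$ points $\phi(\zeta\tau)\in S(\CC_v)$ are distinct. At each of them $x$ takes the value $\tau^e=x(s)$. As $x$ has degree $e$, one of them is $s$. So $s$ is close to $s_0$ at $v$, with coordinate $\zeta_v\tau$ for some $\zeta_v\in\mu_e$.

Let $\Sigma'$ consist of the places in $\Sigma$ which are archimedean, divide $N$, or are supersingular for $\CX_0$. By Lemma~\ref{lem:discs}, a finite place in $\Sigma'$ that does not divide $N$ lies above $\Sigma_{\ssing}(s)$. Hence
$$
|\Sigma'|\ll D:=[K(s):\Q]\bigl(1+|\Sigma_{\ssing}(s)|\bigr).
$$
With the polynomials of Theorem~\ref{thm:relations}, set
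$$
R:=R_s\prod_{v\in\Sigma'}R_{s,v},\qquad Q:=\prod_{\zeta\in\mu_e}R(X_\zeta).
$$
By that theorem, $R(Y(\zeta_v\tau))=0$ in $\CC_v$ for every $v\in\Sigma$, so $Q$ is global. Since $I(\SP_4)$ is prime, $R\notin I(\SP_4)$, so $Q$ is non-trivial by Lemma~\ref{lem:trivial}. Finally, $\deg Q=e(4+2|\Sigma'|)\ll D$. Theorem~\ref{thm:hasse} gives $h(\tau)\ll D^{c_4}$.
\end{proof}

\begin{remark}\label{rem:compare}
We explain how to recover \cite[Theorem~1.3]{Pap} exactly as stated. That statement refers to a finite cover $S'\to S$, a function $x'$ on $S'$ with a simple zero $\xi$ above $s_0$, and a family $\CY'$. This family consists of the entries of finitely many matrices of the form $Y$, each attached to the parameter $x'$ and to a family with central fiber $\CX_0$. For a lift $s'$ of $s$, the set $\Sigma_{K,\ssing}(s',0)$ counted there consists of the places of good supersingular reduction that lie below some $v$ with $|x'(s')|_v<\min\{1,R_v(\CY')\}$.

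Outside a fixed finite set of places we have $R_v(\CY')\geq1$, by Lemma~\ref{lem:discs} and Proposition~\ref{prop:periods}. Outside another, a point with the same reduction as $\xi$ satisfies $|x'|_v<1$. Hence, for the pair $(S',\xi)$,
$$
|\Sigma_{\ssing}(s')|\leq|\Sigma_{K,\ssing}(s',0)|+O(1).
$$
Now apply Theorem~\ref{thm:height} to $(S',\xi)$, and use $h(s)\ll1+h(s')$ for a nonnegative ample height on $S'$, together with $[K(s'):\Q]\ll[K(s):\Q]$.
\end{remark}

\end{document}
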